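# A short proof of the Pacard–Rosenberg theorem on nodoids with handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacard and Rosenberg constructed, for every $m\ge1$, a one-parameter family of constant mean curvature surfaces of genus $m$ with two nodoid ends and full dihedral symmetry. We give a short, self-contained proof that uses no gluing and no elliptic estimates. The surfaces come from one linear ordinary differential equation on an explicit algebraic curve. The closing problem reduces to two elementary integrals and one application of the implicit function theorem.

## 1. Introduction

For $\tau>0$, the *nodoid* $\mathfrak D_\tau$ is the surface of mean curvature $1$ parametrized by $(\phi(s)\cos\theta,\phi(s)\sin\theta,\psi(s))$, where $\phi>0$ and

$$\psi'=\phi^2-\tau,\qquad \phi'^2+\psi'^2=\phi^2,\qquad \phi''=\phi-2\phi\psi'. \tag{1}$$

The function $\phi$ is periodic, and $\psi$ changes by a nonzero constant over each period.

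Throughout, $m\geq 1$ and $n=m+1$. Let $\mathrm{Dih}^{(3)}_n$ be the full symmetry group, of order $4n$, of a horizontal regular $n$-gon. It is generated by the rotation through $2\pi/n$ about the $x_3$-axis, the half-turn about the $x_1$-axis, and the reflection in the plane $x_2=0$.

**Theorem.** *For every $m\ge1$ there is a real-analytic family of complete, proper, conformal immersions $f_q:\Sigma_q\to\mathbb R^3$, $0<q<q_0$, of mean curvature $1$, with the following properties.*

1. *$\Sigma_q$ is a compact Riemann surface of genus $m$ with two points removed.*
2. *$f_q$ is equivariant under $\mathrm{Dih}^{(3)}_{m+1}$.*
3. *Each end converges exponentially, with all derivatives, to an end of a once-covered nodoid about the $x_3$-axis. The nodoid has parameter*
$$\tau(q)=\frac{2m}{n}\,q^2\bigl(1+O(q\log\tfrac1q)\bigr)>0 .$$
4. *As $q\to0$ the surface develops $n$ catenoidal necks. Their waist radius is asymptotic to $\tau/n$, and their distance $\rho$ from the axis satisfies $\rho^2\sim m\tau/(2n)$.*

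The function $\tau(q)$ is continuous, so every small $\tau>0$ occurs. Surfaces with different $\tau$ are not congruent.

**Previous results.** The existence of a family with properties 1–3 is the main theorem of Pacard and Rosenberg [PR], who also found the neck asymptotics in 4. Theirs is the only proof I know. It establishes uniform weighted estimates for the Jacobi operators of the nodoid, the catenoid, and a sphere with colliding punctures. It then solves a nonlinear boundary value problem on each piece, and matches Cauchy data by a further contraction and a degree argument.

The general constructions of Kapouleas [K] and Mazzeo–Pacard [MP], and their loop group versions by Traizet [T2, T3], start from a suitable balanced graph or a nondegenerate minimal surface. They do not apply directly here. The $n$ necks collide in the limit, and by Schoen's theorem [S] there is no catenoid with handles to start from.

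**What is new.** The contribution is the proof. We start from the Weierstrass data of the *nonexistent* catenoid with handles (compare [HK]). Its period obstruction is cancelled by a commutator term in the monodromy of a loop group potential. The two terms appear side by side in (8) below. The proof also gives analytic dependence on the parameter, which the degree argument in [PR] does not provide.

**Credit for the methods.** We use the representation of Dorfmeister, Pedit and Wu [DPW], with the Sym–Bobenko formula [B] and Uhlenbeck's normalization of the frame [U]. Two devices are due to Traizet [T1, T2]: multiplying Weierstrass data by $(\lambda-1)^2/\lambda$, and solving monodromy problems by the implicit function theorem in a Wiener algebra. A similar reduction of monodromy by symmetry appears in [HHT]. The comparison at the ends follows the idea of Kilian, Rossman and Schmitt [KRS]; see also [R].

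No result of these papers is assumed. Beyond basic complex analysis, ODE theory and covering spaces, we use only Wiener's $1/f$ lemma, the homotopy invariance of the Fredholm index, and the implicit function theorem.

## 2. The Weierstrass representation

This section is standard. Proofs are included to keep the paper self-contained.

Let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=i\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Identify $x\in\mathbb C^3$ with $\frac12\sum x_j\sigma_j$. Then $\mathbb R^3$ is the space of traceless Hermitian matrices, $[x,x']=i\,x\times x'$, and $x\cdot x=-4\det x$.

Let $W$ be the Banach algebra of functions $u=\sum u_k\lambda^k$ on $|\lambda|=1$ with
$$\|u\|=\sum(1+|k|)\,|u_k|<\infty .$$
For matrices, $|u_k|$ denotes the operator norm. Let $W^+$ be the subalgebra of functions with no negative modes; these extend holomorphically to $|\lambda|<1$. The symbol $\dagger$ denotes the pointwise adjoint on the circle, and a loop $F$ is *unitary* if $F^\dagger F=I$.

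Elements of $W$ are $C^1$. We write $u\doteq v$ if $u$ and $v$ have the same value and first derivative at $\lambda=1$. The function
$$\kappa=\lambda-2+\lambda^{-1}$$
is real on the circle, has norm $6$, and satisfies $\kappa\doteq0$.

**Lemma 1** (Iwasawa splitting; see [GK, PS]). *Every $\Phi\in SL_2(W)$ factors uniquely as $\Phi=FB$, with $F$ unitary, $F(1)=I$ and $B\in SL_2(W^+)$. The factors depend real-analytically on $\Phi$.*

*Proof.* Let $\Pi:W\to W^+$ be truncation. For $P\in M_2(W)$, define $\mathcal T_PY=\Pi(PY)$ on $M_2(W^+)$. The operator $\mathcal T_P\mathcal T_Q-\mathcal T_{PQ}$ has finite rank when $Q$ is a Laurent polynomial, so it is always compact.

Suppose $P$ is positive definite on the circle. Then $P^{-1}\in M_2(W)$ by Wiener's lemma, so $\mathcal T_P$ is Fredholm. Its index is $0$, because $P$ is joined to $I$ through positive loops. It is injective, because $\mathcal T_PY=0$ forces $Y^\dagger PY$ to have mean zero. Hence it is invertible.

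Take $P=\Phi^\dagger\Phi$ and solve $\mathcal T_PY=I$. Then $PY$ has no positive modes and has constant term $I$. So $\det Y=\det(PY)$ has neither negative nor positive modes, and equals $1$. The Hermitian loop $Y^\dagger PY=(\Phi Y)^\dagger(\Phi Y)$ has no positive modes, so it is constant. Thus $F=\Phi Y\,[(\Phi Y)(1)]^{-1}$ gives a factorization.

A unitary $U\in SL_2(W^+)$ is constant, since $U^\dagger=U^{-1}$ also has no negative modes. This gives uniqueness.

The Lie algebras of the two factor groups are closed and complementary. The projection onto the first is
$$Z\mapsto\sum_{k<0}\bigl((\lambda^k-1)Z_k-(\lambda^{-k}-1)Z_k^\dagger\bigr). \tag{2}$$
Analyticity now follows from the inverse function theorem. ∎

Define $\operatorname{Sym}\Phi=\partial_\lambda F(1)\in\mathbb R^3$. If $U\in SL_2(W)$ is unitary and $G\in SL_2(W^+)$, the unitary factor of $U\Phi G$ is $UFU(1)^{-1}$. Hence

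$$\operatorname{Sym}(U\Phi G)=U(1)\,(\operatorname{Sym}\Phi)\,U(1)^{-1}+\partial_\lambda U(1)\,U(1)^{-1}. \tag{3}$$

Conjugating all Fourier coefficients of $\Phi$ conjugates the entries of $\operatorname{Sym}\Phi$. This is the reflection in $x_2=0$.

**Lemma 2** (see [DPW, B]). *Let $\Phi=FB$ be a holomorphic map from a Riemann surface to $SL_2(W)$. Suppose $\xi=\Phi^{-1}d\Phi$ has no modes below $\lambda^{-1}$, and its $\lambda^{-1}$-coefficient $\xi_{-1}$ is nilpotent and nowhere zero. Then $f=\operatorname{Sym}\Phi$ is a conformal immersion of mean curvature $1$. In a local coordinate $z=s+i\theta$,*

$$F^{-1}dF=(1-\lambda^{-1})f_z\,dz+(\lambda-1)f_{\bar z}\,d\bar z,\qquad f_z\,dz=-B_0\,\xi_{-1}B_0^{-1}, \tag{4}$$

*where $B_0=B|_{\lambda=0}$.*

*Proof.* The form $\omega=F^{-1}dF=B\xi B^{-1}-dB\,B^{-1}$ has lowest term $\lambda^{-1}\Theta$, where $\Theta=B_0\xi_{-1}B_0^{-1}$. It is skew-Hermitian and vanishes at $\lambda=1$. Therefore
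$$\omega=(\lambda^{-1}-1)\Theta-(\lambda-1)\Theta^\dagger .$$
Since $df=\partial_\lambda\omega|_{\lambda=1}=-\Theta-\Theta^\dagger$, we obtain (4).

Thus $f_z$ is a nonzero null vector, so $f$ is a conformal immersion. Finally,
$$0=d\omega+\omega\wedge\omega=\kappa\,\bigl(f_{z\bar z}+[f_z,f_{\bar z}]\bigr)\,dz\wedge d\bar z .$$
This says $f_{ss}+f_{\theta\theta}=2f_s\times f_\theta$, which is the equation $H=1$. ∎

## 3. The curve and the potential

For $0<q<1$, consider the compact Riemann surface

$$y^n=\frac{w(1+qw)}{w+q}.$$

It is an $n$-sheeted cover of the $w$-sphere, totally branched over $0,\infty,-q,-1/q$ and unbranched elsewhere. By Riemann–Hurwitz its genus is $n-1=m$. Let $\Sigma=\Sigma_q$ be the complement of the two points over $-q$ and $-1/q$.

The maps
$$r(w,y)=(w,e^{2\pi i/n}y),\qquad h(w,y)=(1/w,1/y)$$
generate a dihedral group $D$ of order $2n$ acting on $\Sigma$. The map $h$ exchanges the punctures.

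For $\alpha,\beta,\gamma\in W^+$, put

$$\xi=q^2\kappa\begin{pmatrix}\gamma& y\,(\alpha/w+q\beta)\\[2pt] -y^{-1}(\alpha w+q\beta)&-\gamma\end{pmatrix}\eta,\qquad \eta=\frac{dw}{(w+q)(1+qw)} . \tag{5}$$

Since $h^*\eta=-\eta$, we have $\delta^*\xi=R_\delta\,\xi R_\delta^{-1}$ for $\delta\in D$. Here $\delta\mapsto \pm R_\delta$ is the homomorphism $D\to SU(2)/\{\pm I\}$ given by
$$R_r=e^{i\pi\sigma_3/n},\qquad R_h=i\sigma_1 .$$

At $w=0$, the function $y$ is a local coordinate. The forms
$$\eta,\quad y\eta/w,\quad y\eta,\quad w\eta/y,\quad \eta/y$$
have orders $n-1,\ 0,\ n,\ 2n-2,\ n-2$ there. Using $h$ to treat $w=\infty$, we see that $\xi$ is holomorphic on $\Sigma$.

We shall impose

$$\alpha(0)=\gamma(0)=a\neq0,\qquad\beta(0)=0. \tag{6}$$

Then
$$\xi_{-1}=q^2a\begin{pmatrix}1&y/w\\-w/y&-1\end{pmatrix}\eta$$
is nilpotent and nowhere zero on $\Sigma$, as Lemma 2 requires.

We also record the logarithmic derivative of the equation of the curve:

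$$\frac{dy}{y}=\frac qn\Bigl(\frac1w+2q+w\Bigr)\eta . \tag{7}$$

## 4. Two integrals

The points $p_0=(1,1)$ and $p_2=(-1,1)$ are fixed by $h$, and $p_1=(0,0)$ is fixed by $r$. We join them by two arcs.

- The arc $c_1$ runs from $p_0$ to $p_1$, with $w,y\in[0,1]$.
- The arc $c_2$ runs from $p_0$ to $p_2$, with $w=e^{i\theta}$ for $0\le\theta\le\pi$, and $y=\bigl(\frac{1+qw}{1+q/w}\bigr)^{1/n}$ (principal root).

Solve $dY=Y\xi$, $Y(p_0)=I$, along these arcs. Put $T=Y(p_1)$ and $N=Y(p_2)$.

In this section only, regard $\kappa,\alpha,\beta,\gamma$ as independent complex numbers in the polydisc $\Delta\subset\mathbb C^4$ of radius $8$. Put $\varepsilon=q\log(1/q)$. All estimates are uniform on $\Delta$ as $q\to0$.

We will see that $T,N\to I$. There are therefore unique small numbers $t_j,u_j$ such that
$$T=e^{t_1\sigma_1}e^{t_2J}e^{t_3\sigma_3},\qquad e^{-t_1\sigma_1}Ne^{t_1\sigma_1}=e^{u_2J+u_3\sigma_3}e^{u_1\sigma_1}.$$

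**Lemma 3.** *For small $q>0$,*
$$t_1=-\tfrac n2q\kappa P_0,\qquad t_2=-\tfrac n2q\kappa P_1,\qquad u_2=i\pi q^3\kappa P_2,\qquad u_3=i\pi q^2\kappa P_3 .$$
*The $P_j$ are bounded holomorphic functions on $\Delta$ with real Taylor coefficients. They depend analytically on $q$, and*

$$P_0,\,P_1=\alpha+O(\varepsilon),\qquad P_2=\beta-\frac mn\,\alpha-n\kappa\alpha\gamma+O(\varepsilon),\qquad P_3=\gamma+O(\varepsilon). \tag{8}$$

*Proof.* Along an arc with $\ell=\int|\xi|\le1$, Picard iteration gives $Y=I+\int\xi+O(\ell^2)$.

*The arc $c_1$.* Here $\sqrt{w/(w+q)}\le y\le1$ and $0<\eta/dw\le1/(w+q)$. So each of $\eta$, $y\eta$, $w\eta/y$, $\eta/y$ has absolute integral at most
$$\int_0^1\frac{dw}{\sqrt{w(w+q)}}=O(\log\tfrac1q).$$
The remaining form $y\eta/w$ has constant sign, and (7) gives
$$\int_{c_1}\frac{y\eta}{w}=\frac nq\int_{c_1}dy-\int_{c_1}(2q+w)\,y\eta=-\frac nq+O(\log\tfrac1q).$$
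Thus $\ell=O(q)$ and $T=I-\frac n2q\kappa\alpha\,(\sigma_1+J)+O(q\varepsilon)$. It follows that
$$t_1,\,t_2=-\tfrac n2q\kappa\alpha+O(q\varepsilon).$$

*The arc $c_2$.* Here $y=e^{i\chi}$, with
$$\chi=\tfrac{2q}{n}\sin\theta+O(q^2),\qquad \eta=i\bigl(1-2q\cos\theta+O(q^2)\bigr)\,d\theta .$$
So $\ell=O(q^2)$, and
$$N=I+\nu_1\sigma_1+\nu_2J+\nu_3\sigma_3+O(q^4),$$
where the $\nu_j=O(q^2)$ are the components of $\int_{c_2}\xi$. We have $\nu_3=i\pi q^2\kappa\gamma+O(q^3)$, and
$$\begin{aligned}
\nu_2&=q^2\kappa\int_{c_2}\bigl(\alpha\cos(\theta-\chi)+q\beta\cos\chi\bigr)\,\eta\\
&=iq^2\kappa\int_0^\pi\Bigl(\alpha\cos\theta+q\bigl(\tfrac{2}{n}\alpha\sin^2\theta-2\alpha\cos^2\theta+\beta\bigr)\Bigr)d\theta+O(q^4)\\
&=i\pi q^3\kappa\bigl(\beta-\tfrac mn\alpha\bigr)+O(q^4).
\end{aligned}$$
Now conjugate $N$ by $e^{-t_1\sigma_1}$. Since $t_1=O(q)$, $[\sigma_3,\sigma_1]=2J$ and $[J,\sigma_1]=2\sigma_3$, we get
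$$\begin{aligned}
u_2&=\nu_2+2t_1\nu_3+O(q^4)=i\pi q^3\kappa\bigl(\beta-\tfrac mn\alpha-n\kappa\alpha\gamma\bigr)+O(q^3\varepsilon),\\
u_3&=\nu_3+O(q^4)=i\pi q^2\kappa\gamma+O(q^3).
\end{aligned}$$

*Division by $\kappa$.* The $t_j,u_j$ are holomorphic on $\Delta$ and vanish when $\kappa=0$. By the Schwarz lemma, dividing by $\kappa$ preserves the error bounds. This proves (8).

*Analyticity.* Parametrize $c_1$ by $w^{1/n}$ and $c_2$ by $\theta$. The coefficients of the differential equation then extend holomorphically in $q$ near each small positive value, boundedly on $\Delta$. Hence so do the $P_j$.

*Reality.* Let $\kappa,\alpha,\beta,\gamma$ be real. Then $\xi$ is real along $c_1$, so the $t_j$ are real. Along $c_2$ we have $\bar\xi=\sigma_1\xi\sigma_1$, so $\bar N=\sigma_1N\sigma_1$. Uniqueness of the $u_j$ gives $\bar u_2=-u_2$ and $\bar u_3=-u_3$. Hence all the $P_j$ are real. ∎

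In $P_2$, the term $-\frac mn\alpha$ is the period that prevents a catenoid from having handles. The term $-n\kappa\alpha\gamma$ is the commutator that will cancel it.

## 5. Closing the surface

We return to $\kappa=\lambda-2+\lambda^{-1}$ and $\alpha,\beta,\gamma\in W^+$.

A holomorphic function bounded by $b$ on $\Delta$ has Taylor coefficients of degree $k$ bounded by $b\,8^{-k}$. We may therefore substitute into it elements of $W$ of norm less than $7$. The result is an analytic map into $W$ whose $C^1$ norm is $O(b)$. In this way the $P_j$ become $W$-valued maps, and (8) holds in $C^1$. These maps preserve the property of having real Fourier coefficients.

**Lemma 4.** *Let $a_0=m/(2n^2)$. For small $q>0$ there are $\alpha,\beta,\gamma\in W^+$, with real coefficients and satisfying (6), such that on $|\lambda|=1$*

$$\operatorname{Im}P_1=\operatorname{Re}P_2=\operatorname{Im}P_3=0 . \tag{9}$$

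*They depend analytically on $q$, and $(\alpha,\beta,\gamma)=(a_0,\,2na_0^2\lambda,\,a_0)+O(\varepsilon)$.*

*Proof.* Let $V\subset W^+$ be the real Banach space of functions with real coefficients and no constant term. Write $\alpha=a+\alpha_+$ and $\gamma=a+\gamma_+$. The unknown is
$$v=(a,\alpha_+,\beta,\gamma_+)\in\mathbb R\times V^3 .$$

Let $\mathcal S,\mathcal C\subset W$ be the spaces of real sine series and real cosine series in $\arg\lambda$. The map $\operatorname{Im}:V\to\mathcal S$ is an isomorphism. The map $\operatorname{Re}$ is an isomorphism from $V$ onto the functions of mean zero in $\mathcal C$.

The three expressions in (9) define a map $\mathcal F_q$ with values in $\mathcal S\times\mathcal C\times\mathcal S$. By (8), it is within $O(\varepsilon)$ in $C^1$ of
$$\mathcal F_0(v)=\Bigl(\operatorname{Im}\alpha_+,\ \operatorname{Re}\bigl(\beta-\tfrac mn\alpha-n\kappa\alpha\gamma\bigr),\ \operatorname{Im}\gamma_+\Bigr).$$

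Put $v_0=(a_0,0,2na_0^2\lambda,0)$. Its entries have norm less than $1$. Since $\frac mna_0=2na_0^2$, at $v_0$ we have
$$\beta-\tfrac mn\alpha-n\kappa\alpha\gamma=na_0^2(\lambda-\lambda^{-1}),$$
which is imaginary. Thus $\mathcal F_0(v_0)=0$.

The derivative $\mathcal L=d\mathcal F_0(v_0)$ is triangular. Its first and third components determine $\dot\alpha_+$ and $\dot\gamma_+$. The remaining block is
$$(\dot a,\dot\beta)\mapsto\operatorname{Re}\dot\beta-\tfrac mn(1+\kappa)\,\dot a .$$
This is an isomorphism $\mathbb R\times V\to\mathcal C$, because $1+\kappa$ has mean $-1\ne0$. So $\mathcal L$ is invertible.

For small $q$, the map $v\mapsto v-\mathcal L^{-1}\mathcal F_q(v)$ is therefore a contraction of a fixed small ball about $v_0$. Its fixed point is $v_0+O(\varepsilon)$, and is analytic in $q$ by the implicit function theorem. ∎

Fix this solution. Since $\kappa$ is real on the circle, (9) shows that $t_2$ and $u_2$ are real and $u_3$ is imaginary. Hence the loops
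$$U_1=e^{t_2J},\qquad U_2=e^{u_2J+u_3\sigma_3}$$
are unitary.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$. Choose a lift $\tilde p_0$ of $p_0$, and let $\tilde p_1,\tilde p_2$ be the endpoints of the lifts of $c_1,c_2$ starting there. Define $\Phi$ and $f$ on $\widetilde\Sigma$ by
$$d\Phi=\Phi\xi,\qquad\Phi(\tilde p_0)=e^{-t_1\sigma_1},\qquad f=\operatorname{Sym}\Phi .$$
By Lemma 2, $f$ is a conformal immersion of mean curvature $1$. By construction,

$$\Phi(\tilde p_0)=e^{-t_1\sigma_1},\qquad\Phi(\tilde p_1)=U_1e^{t_3\sigma_3},\qquad\Phi(\tilde p_2)=U_2e^{(u_1-t_1)\sigma_1}. \tag{10}$$

Both $\xi$ and $t_1$ are divisible by $\kappa$, so $\Phi\doteq I$ everywhere.

**Proposition 5.** *The map $f$ descends to $\Sigma$ and is $\mathrm{Dih}^{(3)}_n$-equivariant.*

*Proof.* Let $\Gamma$ be the group of all lifts to $\widetilde\Sigma$ of elements of $D$. We first show that $\Gamma$ is generated by the stabilizers of $\tilde p_0,\tilde p_1,\tilde p_2$.

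The function $w+1/w$ identifies $\Sigma/D$ with a once-punctured sphere. The map $\widetilde\Sigma\to\Sigma/D$ is a regular branched cover with group $\Gamma$. Its branch values are $2,\infty,-2$, the images of $p_0,p_1,p_2$. The fundamental group of the complement of these values is generated by three loops, one around each, with tails in the lower half-plane. That half-plane is the bijective image of the half-disc $\{|w|<1,\ \operatorname{Im}w>0\}$, and so it has a lift with $\tilde p_0,\tilde p_1,\tilde p_2$ on its boundary. The three loops therefore give generators of $\Gamma$ that fix these respective points.

If $g\in\Gamma$ covers $\delta\in D$, then $\Phi\circ g$ and $\Phi R_\delta^{-1}$ solve the same equation $dY=Y\delta^*\xi$. Hence

$$\Phi\circ g=M_g\,\Phi\,R_\delta^{-1} \tag{11}$$

for a loop $M_g$ independent of the point. Up to sign, $g\mapsto M_g$ is a homomorphism. Since $\Phi\doteq I$, we have $M_g\doteq R_\delta$.

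If $g$ fixes a point $p$, then $M_g=\Phi(p)R_\delta\Phi(p)^{-1}$. By (10), generators of the three stabilizers therefore have
$$M_g=R_h,\qquad U_1R_rU_1^{-1},\qquad U_2R_hU_2^{-1}.$$
These loops are unitary, so every $M_g$ is unitary. Now (3) and (11) give
$$f\circ g=R_\delta\, f\,R_\delta^{-1}.$$
Taking $\delta=\mathrm{id}$ shows that $f$ descends to $\Sigma$. Taking $\delta=r$ and $\delta=h$ gives a rotation of order $n$ about the $x_3$-axis and the half-turn about the $x_1$-axis.

Finally, lift $(w,y)\mapsto(\bar w,\bar y)$ to the involution $\iota$ of $\widetilde\Sigma$ that fixes $\tilde p_0$. The loops $\kappa,\alpha,\beta,\gamma,t_1$ have real Fourier coefficients. By uniqueness for the initial value problem, $\Phi\circ\iota$ is obtained from $\Phi$ by conjugating its Fourier coefficients. So $f\circ\iota$ is the reflection of $f$ in $x_2=0$. ∎

We set $f_q=f$. The potential and the initial value are analytic in $q$, so $f_q$ is too, by Lemma 1. This proves parts 1 and 2 of the theorem.

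## 6. The ends

Fix a small $q$. Constants in estimates as $s\to\infty$ may depend on $q$. Since $h$ exchanges the punctures, it suffices to treat the one over $w=-q$.

There $1/y$ is a local coordinate. Write $y=e^z$, with $z=s+i\theta$ and $s\ge s_0$ large, and lift this half-plane to $\widetilde\Sigma$. The equation of the curve gives $w+q=O(e^{-ns})$.

Put $\Psi=\Phi e^{z\sigma_3/2}$. Then $f=\operatorname{Sym}\Psi$ by (3). From (5) and (7),
$$\Psi^{-1}\Psi_z=\frac{\sigma_3}2+\frac{nq\kappa}{w+2q+1/w}\begin{pmatrix}\gamma&\alpha/w+q\beta\\-\alpha w-q\beta&-\gamma\end{pmatrix}=A+O(e^{-ns}),$$
where

$$A=\frac{\sigma_3}{2}-\frac{nq^2\kappa}{1-q^2}\begin{pmatrix}\gamma&-\alpha/q+q\beta\\ q\alpha-q\beta&-\gamma\end{pmatrix}. \tag{12}$$

As $q\to0$, we have $A\to\sigma_3/2$ in $M_2(W)$. So we may assume that $\|A\|\le2/3$ and that the eigenvalues $\pm\mu(\lambda)$ of $A$ are close to $\pm1/2$.

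**Step 1: a model for the end.** Let $K=\Psi e^{-zA}$. On the half-strip $s\ge s_0$, $|\theta|\le4\pi$, we have
$$K^{-1}K_z=e^{zA}\,O(e^{-ns})\,e^{-zA}=O(e^{-2s/3}),$$
because $n\ge2$. Hence $K$ tends to a limit $C\in SL_2(W)$ as $s\to\infty$, and

$$KC^{-1}=I+O(e^{-2s/3}). \tag{13}$$

By Cauchy's estimates, (13) holds with all derivatives for $|\theta|\le3\pi$. Since $K\doteq I$, we also have $C\doteq I$.

Define
$$\Psi^0=Ce^{zA}=F^0B^0,\qquad f^0=\operatorname{Sym}\Psi^0\qquad(z\in\mathbb C).$$
By (6) and (12), the $\lambda^{-1}$-coefficient of $A$ is nonzero and nilpotent. So $f^0$ is a conformal immersion of mean curvature $1$.

**Step 2: the model is a surface of revolution.** The translation $z\mapsto z+2\pi i/n$ covers $r$. By (11), $\Psi(z+2\pi i/n)=M\Psi(z)$ with $M$ unitary. Equivalently,
$$K(z+2\pi i/n)\,e^{2\pi iA/n}=MK(z).$$
Letting $s\to\infty$ gives $M=e^{2\pi i\hat A/n}$, where $\hat A=CAC^{-1}$.

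At each $\lambda$, the eigenvalues $e^{\pm2\pi i\mu/n}$ of $M$ are distinct, since $\mu$ is near $1/2$ and $n\ge2$. Because $M$ is unitary, $\mu$ is real and the eigenlines of $\hat A$ are orthogonal. Thus $\hat A$ is Hermitian.

For real $t$, the loop $e^{it\hat A}$ is therefore unitary. It satisfies $e^{it\hat A}\doteq e^{it\sigma_3/2}$ and $\Psi^0(z+it)=e^{it\hat A}\Psi^0(z)$. Consequently

$$F^0(z+it)=e^{it\hat A}F^0(z)\,e^{-it\sigma_3/2},\qquad f^0(z+it)=e^{it\sigma_3/2}f^0(z)\,e^{-it\sigma_3/2}. \tag{14}$$

So $f^0_3$ and $e^{-i\theta}(f^0_1-if^0_2)$ depend only on $s$. The second function never vanishes, since $f^0_\theta\ne0$. Its argument is constant, since $f^0_s\cdot f^0_\theta=0$. Hence
$$f^0=\bigl(\phi(s)\cos(\theta+\theta_0),\,-\phi(s)\sin(\theta+\theta_0),\,-\psi(s)\bigr),\qquad\phi>0 .$$
Conformality and the equation $f^0_{ss}+f^0_{\theta\theta}=2f^0_s\times f^0_\theta$ give the last two equations of (1).

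**Step 3: the model is a nodoid.** Differentiate the first identity in (14) at $t=0$ and use (4). This gives
$$(F^0)^{-1}\hat AF^0=\tfrac12\sigma_3+(1-\lambda^{-1})f^0_z+(1-\lambda)f^0_{\bar z}.$$
Take the scalar square of both sides in $\mathbb C^3$. Here $\frac12\sigma_3$ is the unit vector $e_3$, the vectors $f^0_z$ and $f^0_{\bar z}$ are null, and
$$e_3\cdot f^0_z=e_3\cdot f^0_{\bar z}=-\psi'/2,\qquad f^0_z\cdot f^0_{\bar z}=\phi^2/2 .$$
The sum and the product of $1-\lambda^{-1}$ and $1-\lambda$ both equal $-\kappa$. We obtain
$$-4\det A=1-\kappa\,(\phi^2-\psi').$$
On the other hand, (12) gives
$$-4\det A=1-\frac{4nq^2}{1-q^2}\,\kappa\gamma+O(\kappa^2)\qquad(\lambda\to1).$$
Comparing the two expressions,
$$\phi^2-\psi'=\frac{4nq^2\,\gamma(1)}{1-q^2}=:\tau .$$
By Lemma 4, $\tau$ is analytic in $q$ and equals $\frac{2m}{n}q^2(1+O(\varepsilon))>0$. So all of (1) holds, and $f^0$ parametrizes a copy of $\mathfrak D_\tau$ about the $x_3$-axis. It goes once around the axis as $\theta$ increases by $2\pi$, that is, as we go once around the puncture.

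**Step 4: convergence to the model.** Since $\phi$ is periodic, (4) shows that $\omega=(F^0)^{-1}dF^0$ is a Laurent polynomial in $\lambda$ whose coefficients are bounded, together with all their derivatives in $(s,\theta)$.

The unitary loop $G=(F^0|_{z=0})^{-1}F^0$ solves $dG=G\omega$ with initial value $I$, so it is smooth in $\lambda$. With a dot denoting differentiation in $\arg\lambda$,
$$d(\dot GG^{-1})=G\dot\omega G^{-1}.$$
This gives $\dot G=O(s)$ on the half-strip. Differentiating once more gives $\ddot G=O(s^2)$. The $C^2$ norm on the circle dominates the norm of $W$, by Cauchy–Schwarz and Parseval. Hence $(F^0)^{\pm1}$ and all their $(s,\theta)$-derivatives are $O(s^2)$ in $W$.

Now write
$$\Psi=F^0LB^0,\qquad L=(F^0)^{-1}(KC^{-1})F^0 .$$
By (13), $L=I+O(s^4e^{-2s/3})$ with all derivatives. By (3), and because $\operatorname{Sym}$ is analytic and vanishes at $I$,
$$f-f^0=\operatorname{Sym}L=O(e^{-s/2})$$
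with all derivatives. This proves part 3.

In particular, on each end the induced metric is uniformly equivalent to $ds^2+d\theta^2$, and $|f_3|\to\infty$. So $f$ is complete and proper. The two ends are simply covered and point in opposite directions, so $f$ is not a multiple cover of another surface.

## 7. The necks

By Lemmas 3 and 4,
$$\Phi(\tilde p_0)=I+\tfrac n2qa_0\kappa\,\sigma_1+O(q\varepsilon).$$
By (2), the derivative of $\operatorname{Sym}$ at $I$ is $Z\mapsto\sum_{k<0}k(Z_k+Z_k^\dagger)$. Therefore
$$f(p_0)=-\tfrac mn\,q\,e_1+O(q\varepsilon).$$

On compact subsets of $0<|w|<\infty$, take the branch of $y$ that tends to $1$ as $q\to0$. There $\xi=O(q^2)$, so $\Phi\to I$ and $B\to I$ along paths from $\tilde p_0$. By (4),
$$q^{-2}f_w\longrightarrow-\frac{a_0}{w}\begin{pmatrix}1&1/w\\-w&-1\end{pmatrix}.$$
Thus $q^{-2}(f-f(p_0))$ converges to a translate of the catenoid
$$x_1-ix_2=2a_0\,(\bar w+1/w),\qquad x_3=-4a_0\log|w| .$$

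The neck therefore has waist radius asymptotic to $4a_0q^2\sim\tau/n$. Its distance from the axis is $\rho\sim mq/n$, so $\rho^2\sim m\tau/(2n)$. Its images under the rotation give $n$ such necks. This proves part 4 and completes the proof of the theorem. ∎
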